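\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\BCF}{\operatorname{BCF}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gen}[1]{\langle #1\rangle}
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
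\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Isotypies for blocks with abelian defect groups]{On isotypies for blocks with abelian defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brou\'e conjectured that an $\ell$-block with abelian defect group is isotypic to its Brauer correspondent. Using the recently announced equality of their numbers of irreducible Brauer characters, we prove this at all primes when the inertial quotient $E$ is cyclic of order divisible by at most two primes, and for several other infinite families. For every cyclic $E$, and for arbitrary $E$ when $\ell>|E|(|E|+3)$, we determine the generalized decomposition numbers up to basic sets and a finite ambiguity which depends only on local data.
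\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\ell$ be a prime. Alperin \cite{Al87} predicted that a finite group has at least as many $\ell$-regular classes as the normalizer of a Sylow $\ell$-subgroup. This bound was established for $\ell=2$ by Malle, Navarro and Tiep \cite{MNT23} and for $\ell>5$ in \cite{Fe26}. A recent preprint of OpenAI \cite{OAI26} proves the numerical blockwise weight conjecture for all finite groups, and with it the bound for all primes and all blocks. For a block $B$ with abelian defect group and Brauer correspondent $b$ it gives $l(B)=l(b)$, where $l(\cdot)$ is the number of irreducible Brauer characters.

This equality is expected to reflect a correspondence which also controls the values of characters.

\begin{conjA}[Brou\'e \cite{Br90}]
An $\ell$-block with abelian defect group is isotypic, and in particular perfectly isometric, to its Brauer correspondent.
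\end{conjA}

Conjecture~A has been checked for many families of groups; see for instance \cite{BMM93,Ro94}. For arbitrary finite groups it is known when the defect group is cyclic (by \cite{Da66}), when the hyperfocal subgroup is cyclic \cite{Wa05}, and for a list of small inertial quotients, treated one at a time by Usami and Puig \cite{Us88,PU93,PU95,Us95}; see also \cite{Sa14}. The earlier work closest to ours is that of Kessar and Linckelmann \cite{KL02}, who studied what Alperin's equality implies when the inertial quotient acts freely on the defect group.

We show that the numerical equality forces an isotypy for infinite families of inertial quotients whose action need not be free. We say that a group $E$ acts \emph{homogeneously} on $D_1$ if every element of $E$ either centralizes $D_1$ or fixes no non-trivial element of $D_1$. The K\"ulshammer--Puig class is recalled in \S\ref{subsec:notation}. It is trivial when the inertial quotient is cyclic and when the block is principal.

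\begin{thmB}
Let $B$ be an $\ell$-block with abelian defect group $D$, inertial quotient $E$ and trivial K\"ulshammer--Puig class. Then Conjecture~A holds for $B$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $E$ is cyclic and $|E|$ has at most two prime divisors.
\item $E$ is abelian and $[D,E]$ is the direct product of at most two $E$-invariant subgroups on which $E$ acts homogeneously. This includes every abelian $E$ for which $[D,E]$ has rank at most $2$.
\item $E=E_1\times\dots\times E_n$ is abelian and $[D,E]=D_1\times\dots\times D_n$, where $E_i$ acts faithfully and homogeneously on $D_i$, and trivially on $D_j$ for $j\ne i$.
\item $E$ is a Weyl group with all components of type $\mathsf A$, the centralizers in $E$ of the subgroups of $D$ are the parabolic subgroups, and $\ell>|E|(|E|+3)$.
\end{enumerate}
\end{thmB}

Theorem~B comes from a more general structure theorem. Let $W$ be the central extension of $E$ given by the K\"ulshammer--Puig class. The irreducible characters of $D\rtimes W$ are induced from products $\la y$, where $\la\in\Irr(D)$ and $y$ is an irreducible character of the stabilizer of $\la$. A \emph{character system} (Definition~\ref{defn:system}) replaces the irreducible characters of these stabilizers by orthonormal bases of class functions which still restrict to one another with integer multiplicities. For given local data there are only finitely many possibilities for the multiplicities.

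\begin{thmC}
Let $B$ be an $\ell$-block with abelian defect group $D$ and inertial quotient $E$. Assume that $E$ is abelian and the K\"ulshammer--Puig class is trivial, or that $\ell>|E|(|E|+3)$. Then there are a character system and an isometry from the class functions of the corresponding block of $D\rtimes W$ onto those of $B$, compatible with all generalized decomposition maps, which sends each induced function $\Ind(\la y)$ formed from the system to an irreducible character up to sign.
\end{thmC}

The precise statement is Theorem~\ref{thm:main}. It has the following consequence, which extends the description of exceptional characters in \cite{Da66}.

\begin{corD}
Under the hypotheses of Theorem~C, one can attach to each $\chi\in\Irr(B)$ an $E$-orbit $O(\chi)$ on $\Irr(D)$ and an integer $a_\chi\neq0$, and to each $u\in D$ with $\C_E(u)=1$ a sign $\epsilon_u$, such that the generalized decomposition number of $\chi$ at the subsection of $u$ is
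\[\epsilon_u\,a_\chi\sum_{\la\in O(\chi)}\la(u).\]
For each orbit $O$ one has $\sum_{O(\chi)=O}a_\chi^2=|E|/|O|$. If $E$ is abelian and the K\"ulshammer--Puig class is trivial, then all $a_\chi$ are $\pm1$.
\end{corD}

We do not prove Conjecture~A in general, and we do not construct derived equivalences. Example~\ref{ex:30} exhibits a character system which our method cannot exclude. The equality $l(B)=l(b)$ is quoted from the preprint \cite{OAI26}. All other inputs are classical, and the classification of finite simple groups is not used.

The induction over local subgroups is due to Puig and Usami \cite{PU93}. For genuine characters, Proposition~\ref{prop:integral} is also theirs; we give a proof because we need it for character systems. Proposition~\ref{prop:exceptional} uses the exceptional character technique of Brauer and Suzuki (see \cite[Chap.~7]{Is06}) and the idea of bounding the number of characters by a quadratic form (see \cite{Br68,KW02}).

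Section~\ref{sec:pre} fixes notation and deduces an equivariant form of Alperin's equality. Character systems and local systems are introduced in Section~\ref{sec:systems}. We prove Theorem~C and Corollary~D in Section~\ref{sec:proof}, and Theorem~B in Section~\ref{sec:rigid}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

\subsection{Notation}\label{subsec:notation}

Our references for characters and blocks are \cite{Is06,Na98}, and for Brauer pairs \cite{AB79}. If $c$ is a block of a finite group $C$, we write $\CF(c)=\CC\Irr(c)$ and $\BCF(c)=\CC\IBr(c)$. For functions on the $\ell$-regular elements of $C$ we put
\[\gen{\varphi,\varphi'}'=\frac1{|C|}\sum_{s\ \ell\text{-regular}}\varphi(s)\overline{\varphi'(s)}.\]

Throughout, $B$ is an $\ell$-block of a finite group $G$ with abelian defect group $D$, and $(D,b_D)$ is a maximal $B$-Brauer pair. Let $N=\N_G(D,b_D)$. The inertial quotient $E=N/\C_G(D)$ is an $\ell'$-group. For $Q\le D$, let $b_Q$ be the block of $\C_G(Q)$ with $(Q,b_Q)\le(D,b_D)$. It has defect group $D$ and inertial quotient $\C_E(Q)$, and $b_1=B$.

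Let $\theta$ be the canonical character of $b_D$, that is, its unique irreducible character with $D$ in the kernel. By \cite[Thm.~11.28]{Is06}, the character triple $(N/D,\C_G(D)/D,\theta)$ is isomorphic to a triple $(W,Z,\zeta)$ in which $Z$ is a central $\ell'$-subgroup of $W$. We identify $W/Z$ with $E$. The \emph{K\"ulshammer--Puig class is trivial} if $\theta$ extends to $N$, and then we take $W=E$ and $Z=1$.

The group $W$ acts on $D$ through $E$. It also permutes the spaces $\CF(b_Q)$ and the spaces $\BCF(b_Q)$, by conjugation with preimages in $N$. We write $W_Q=\C_W(Q)$, and $H_u$, $H_\la$ for the stabilizers in a subgroup $H\le W$ of $u\in D$, $\la\in\Irr(D)$. Put
\[\cS=\{W_Q\mid Q\le D\}.\]
For $Z\le H\le W$, we write $DH=D\rtimes H$. We denote by $\CF(H)$ and $\CF(DH)$ the spaces spanned by the irreducible characters of $H$ and of $DH$ lying above $\zeta$. By inflation, $\CF(H)\subseteq\CF(DH)$.

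The hypothesis of Theorem~C can be written as follows.

\begin{cond}\label{cond}
One of the following holds:
\begin{enumerate}[\rm(a)]
\item $W=E$ is abelian;
\item $E\neq1$ and $\ell>|E|(|E|+3)$.
\end{enumerate}
\end{cond}

\subsection{Generalized decomposition maps}

Let $Q\le D$ and $\eta\in\CF(b_Q)$. For $u\in D$, let $d^u\eta$ be the component in $\BCF(b_{Q\gen u})$ of the function $\eta(u\,\cdot)\colon s\mapsto\eta(us)$ on the $\ell$-regular elements of $\C_G(Q\gen u)$. We need three facts.

\begin{enumerate}[\rm(B1)]
\item The map $\eta\mapsto(d^u\eta)_{u\in D}$ is a bijection from $\CF(b_Q)$ onto the families with $d^{u^w}\eta=(d^u\eta)^w$ for all $w\in W_Q$. For every class function $\eta'$ of $\C_G(Q)$,
\begin{equation}\label{eq:sections}
|W_Q|\,\gen{\eta,\eta'}=\sum_{u\in D}|W_{Q\gen u}|\,\gen{d^u\eta,\eta'(u\,\cdot)}'.
\end{equation}
\item If $\chi\in\Irr(b_Q)$, then $d^u\chi\ne0$ for every $u\in D$, and the coefficients of $d^u\chi$ are algebraic integers. Moreover, $|D|\gen{\varphi,\varphi'}'\in\ZZ$ for $\varphi,\varphi'\in\IBr(b_Q)$.
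\item If $\eta\in\ZZ\Irr(b_Q)$ and $\nu\in\Irr(D)$ is $W_Q$-invariant, then the class function $\nu*\eta$ with $d^u(\nu*\eta)=\nu(u)\,d^u\eta$ lies in $\ZZ\Irr(b_Q)$.
\end{enumerate}
Here (B1) is Brauer's second main theorem together with control of fusion by the inertial quotient \cite{AB79}. The non-vanishing in (B2) holds because all subsections are major \cite{Br68}, and (B3) is the theorem of Brou\'e and Puig \cite{BP80}.

The same applies to the block of $DH$ above $\zeta$. For $\xi\in\CF(DH)$ we identify $d^u\xi$ with the function $s\mapsto\xi(us)$ in $\CF(H_u)$. The form $\gen{\cdot,\cdot}'$ on $\CF(H)$ is the one obtained from the $\ell$-regular elements of $DH$. Unprimed brackets always denote the usual inner product.

\begin{lem}\label{lem:stab}
\begin{enumerate}[\rm(i)]
\item The set $\cS$ is closed under conjugation and intersections, and $H=W_{\C_D(H)}$ for $H\in\cS$. It contains $W_\la$ for every $\la\in\Irr(D)$.
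\item A subgroup $J\le W_Q$ fixes a non-trivial character of $D/Q$ if and only if $\C_D(J)>Q$.
\item Under Condition~\ref{cond}, for every $Q<D$ there is $u\in D\setminus Q$ with $W_{Q\gen u}=Z$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) only the last assertion needs proof. Let $J=W_\la$ and $J'=W_{\C_D(J)}\geq J$. Then $[D,J]\le[D,J']$, and both are complements in $D$ to $\C_D(J)=\C_D(J')$. So they are equal, and $J'$ fixes $\la$. Thus $J=J'$. Part (ii) holds by coprime action.

For (iii) it suffices to find $u\in D$ with $W_u=Z$: if this $u$ lies in $Q$, then $W_Q=Z$ and any element outside $Q$ will do. In case (b), $D$ is not a union of fewer than $\ell$ proper subgroups, so $u$ exists. In case (a), write $D$ as a direct product of indecomposable $E$-invariant subgroups. The action of $E$ on each factor is homogeneous, and we take $u$ with all components non-trivial.
\end{proof}

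\begin{lem}\label{lem:roots}
Let $a_1,\dots,a_m$ be orthonormal vectors, with $m\ge2$. Let $f$ be an isometry from the lattice spanned by the $a_i-a_j$ into a lattice with an orthonormal basis $X$. If $m=4$, assume that the image involves at least four elements of $X$. Then there are pairwise orthogonal $x_1,\dots,x_m\in\pm X$ with $f(a_i-a_j)=x_i-x_j$. They are unique if $m\ge3$.
\end{lem}

\begin{proof}
The $m-1$ vectors $f(a_1-a_j)$ have norm $2$ and pairwise inner product $1$. So each involves two elements of $X$, and any two share exactly one of these, with the same sign. Either all of them share the same element, which gives the assertion, or there are exactly three vectors and they involve only three elements of $X$. Uniqueness is clear.
\end{proof}

\subsection{Alperin's equality}

\begin{thm}[OpenAI {\cite[\S1]{OAI26}}]\label{thm:AWC}
A block of a finite group with abelian defect group has as many irreducible Brauer characters as its Brauer correspondent.
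\end{thm}

\begin{lem}\label{lem:equiv}
For $Q\le D$, the spaces $\BCF(b_Q)$ and $\CF(W_Q)$ are isomorphic as $\N_W(Q)$-modules.
\end{lem}

\begin{proof}
Let $W_Q\le F\le\N_W(Q)$ with $A=F/W_Q$ cyclic. Let $N_F$ be the preimage of $F/Z$ in $N$, and put $G_F=\C_G(Q)N_F$. Then $G_F/\C_G(Q)\cong A$. Since $Q\unlhd G_F$, the block idempotents of $G_F$ are supported on $\C_G(Q)$. Hence a unique block $c$ of $G_F$ covers the invariant block $b_Q$. It has defect group $D$, and $\N_{G_F}(D,b_D)=N_F$. The irreducible Brauer characters of its Brauer correspondent are in bijection with $\Irr(N_F/D\mid\theta)$. So Theorem~\ref{thm:AWC} gives $l(c)=|\Irr(F\mid\zeta)|$.

Let $\Omega$ be either $\IBr(b_Q)$ or $\Irr(W_Q\mid\zeta)$. Since $A$ is a cyclic $\ell'$-group, Clifford theory expresses the corresponding side of this equality as
\[\sum_{\omega\in\Omega/A}|A_\omega|=\frac1{|A|}\sum_{a,a'\in A}\bigl|\Omega^{\gen{a,a'}}\bigr|.\]
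By induction on $|A|$, the group $A$ has the same number of fixed points on both sets. So the two permutation characters of $\N_W(Q)$ agree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Character systems and local systems}\label{sec:systems}

In this section, $\cX$ is a non-empty $W$-stable set of subgroups of $D$ which is closed under passing to larger subgroups. We put $\cS(\cX)=\{W_R\mid R\in\cX\}$. A subgroup $H\in\cS$ lies in $\cS(\cX)$ if and only if $\C_D(H)\in\cX$. In particular, a member of $\cS$ contained in a member of $\cS(\cX)$ lies in $\cS(\cX)$.

\subsection{Character systems}

\begin{defn}\label{defn:system}
A \emph{character system} over $\cX$ is a family of orthonormal bases $X_H$ of $\CF(H)$, for $H\in\cS(\cX)$, such that
\begin{enumerate}[\rm(X1)]
\item $X_{H^w}=(X_H)^w$ for all $w\in W$;
\item $\Res^H_J(X_H)\subseteq\ZZ X_J$ whenever $J\le H$ and $J\in\cS$;
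\item $x(1)$ is a positive real number for all $x\in X_H$.
\end{enumerate}
The system is \emph{standard} if $X_H=\Irr(H\mid\zeta)$ for all $H$.
\end{defn}

Necessarily $X_Z=\{\zeta\}$, so the numbers $x(1)$ are integers. By Frobenius reciprocity,
\begin{equation}\label{eq:ind}
\Ind_J^H(X_J)\subseteq\ZZ X_H\qquad\text{and}\qquad\Ind_Z^H(\zeta)=\sum_{x\in X_H}x(1)x.
\end{equation}
Also $\|\Ind_J^H(y)\|^2\le|H:J|\le|E|$ for $y\in X_J$. So the multiplicities in (X2) are bounded in terms of $|E|$.

\begin{lem}\label{lem:abelian}
If $W=E$ is abelian, then $x(1)=1$ for all $x\in X_H$, and $\Res^H_J(X_H)\subseteq X_J$.
\end{lem}

\begin{proof}
By \eqref{eq:ind}, $\sum_x x(1)^2=|H|=|X_H|$, so all $x(1)=1$. Write $\Ind_J^H(y)=\sum_xm_xx$ for $y\in X_J$. Its norm and its value at $1$ both equal $|H:J|$. Thus $\sum m_x^2=\sum m_x$, and $m_x\in\{0,1\}$. So $\Res^H_J(x)$ is a sum of elements of $X_J$, and it has value $1$ at the identity.
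\end{proof}

Let $H\in\cS$ and $\la\in\Irr(D)$ with $H_\la\in\cS(\cX)$. For $y\in X_{H_\la}$ we put
\[\psi^H_{\la,y}=\Ind_{DH_\la}^{DH}(\la y),\qquad\text{where }(\la y)(us)=\la(u)y(s).\]
This function depends only on the $H$-conjugacy class of $(\la,y)$. By Clifford theory, for fixed $\la$ these functions form an orthonormal basis of the part of $\CF(DH)$ lying above $\la$. If $H\in\cS(\cX)$, then all the $\psi^H_{\la,y}$ together form an orthonormal basis $\Psi_H$ of $\CF(DH)$. For the standard system, $\Psi_H=\Irr(DH\mid\zeta)$.

For $K\le H$ in $\cS$, Mackey's formula gives
\begin{equation}\label{eq:mackey}
\Res^{DH}_{DK}(\psi^H_{\la,y})=\sum_{h\in H_\la\backslash H/K}\Ind_{DK_{\la^h}}^{DK}\bigl(\la^h\Res_{K_{\la^h}}(y^h)\bigr).
\end{equation}
Taking $K=H_u$, we obtain
\begin{equation}\label{eq:dec}
d^u\psi^H_{\la,y}=\sum_{h\in H_\la\backslash H/K}\la^h(u)\,\Ind_{K_{\la^h}}^{K}\Res_{K_{\la^h}}(y^h).
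\end{equation}

\subsection{Local systems}

Suppose that we are given linear maps $\Gamma_R\colon\CF(W_R)\to\BCF(b_R)$, for $R\in\cX$, such that
\begin{enumerate}[\rm(L1)]
\item $\Gamma_R$ is a bijective isometry for the forms $\gen{\cdot,\cdot}'$;
\item $\Gamma_{R^w}(a^w)=\Gamma_R(a)^w$ for all $w\in W$ and $a\in\CF(W_R)$.
\end{enumerate}
By (B1), for each $R\in\cX$ there is then a unique map $I_R\colon\CF(DW_R)\to\CF(b_R)$ with
\begin{equation}\label{eq:compatible}
d^uI_R(\xi)=\Gamma_{R\gen u}(d^u\xi)\qquad\text{for all }u\in D,
\end{equation}
and $I_R$ is a bijective isometry.

\begin{defn}
A \emph{local system} over $\cX$ consists of a character system over $\cX$ and maps $\Gamma_R$ satisfying (L1), (L2) and
\begin{enumerate}[\rm(L3)]
\item $I_R(\Psi_{W_R})\subseteq\pm\Irr(b_R)$ for all $R\in\cX$.
\end{enumerate}
\end{defn}

For the standard character system, this is the notion of \cite[\S3]{PU93}. Every Brauer character is an integral combination of restrictions of ordinary characters, and $d^1(\ZZ\Psi_{W_R})=\ZZ X_{W_R}$ by \eqref{eq:ind}. So in any local system
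\begin{equation}\label{eq:basic}
\Gamma_R(\ZZ X_{W_R})=\ZZ\IBr(b_R).
\end{equation}

\begin{thm}\label{thm:main}
Under Condition~\ref{cond}, there is a local system over the set of all subgroups of $D$.
\end{thm}

This is Theorem~C, the isometry there being $I_1$. By \eqref{eq:compatible} and \eqref{eq:basic}, formula \eqref{eq:dec} with $H=W$ then gives all generalized decomposition numbers of $B$, up to the signs in (L3), with respect to the basic sets $\Gamma_{\gen u}(X_{W_u})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of local systems}\label{sec:proof}

We assume Condition~\ref{cond}. For $\cX=\{D\}$, let $\Gamma_D(\zeta)$ be the restriction of $\theta$ to the $\ell$-regular elements. This is the only irreducible Brauer character of $b_D$, and its Cartan invariant is $|D|$. Then $I_D(\la\zeta)=\la*\theta$, so we have a local system.

Now suppose that a local system over $\cX$ is given, and let $Q$ be maximal among the subgroups of $D$ outside $\cX$. We extend the system to $\cX\cup\{Q^w\mid w\in W\}$. Repeating this step proves Theorem~\ref{thm:main}.

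\subsection{Functions vanishing on regular elements}

Put $H=W_Q$ and $M=\N_W(Q)$. Let $\CF^Q$ be the space of functions in $\CF(DH)$ which are constant on the cosets of $Q$. Let $\CF^0$ be the subspace of those $\xi$ with $d^1\xi=0$; then $d^u\xi=0$ for all $u\in Q$.

If $1\ne\la\in\Irr(D/Q)$, then $H_\la\in\cS(\cX)$ by Lemma~\ref{lem:stab}. So we may put
\[\Psi=\{\psi^H_{\la,y}\mid1\ne\la\in\Irr(D/Q),\ y\in X_{H_\la}\}.\]
For $\psi=\psi^H_{\la,y}\in\Psi$, let
\[\psi^0=d^1\psi=\Ind_{H_\la}^H(y)\in\CF(H),\qquad v_\psi=\psi-\psi^0.\]
Then $\CF^Q=\CF(H)\perp\CC\Psi$, and the $v_\psi$ form a basis of $\CF^0$.

Let $\cI$ be the set of characters in $\Irr(b_Q)$ with $Q$ in their kernel. A function $\eta\in\CF(b_Q)$ lies in $\CC\cI$ if and only if $d^u\eta$ depends only on the coset $uQ$. Define $I^0\colon\CF^0\to\CC\cI$ by
\[d^uI^0(\xi)=\begin{cases}\Gamma_{Q\gen u}(d^u\xi)&\text{if }u\notin Q,\\ 0&\text{if }u\in Q.\end{cases}\]
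By (B1), (L1) and (L2), this is an $M$-equivariant isometry onto the kernel of the surjective map $d^1\colon\CC\cI\to\BCF(b_Q)$. In particular,
\begin{equation}\label{eq:count}
|\cI|=|\Psi|+l(b_Q).
\end{equation}

\begin{prop}\label{prop:integral}
For every $\psi\in\Psi$ we have $I^0(v_\psi)\in\ZZ\cI$.
\end{prop}

\begin{proof}
Put $\xi=v_\psi$ and $\eta_Q=I^0(\xi)$. For $Q<R\le D$, put $\eta_R=I_R(\Res^{DH}_{DW_R}\xi)$. By Mackey's formula \eqref{eq:mackey} and its analogue for $\psi^0$, together with (X1), (X2) and \eqref{eq:ind}, the restriction of $\xi$ to $DW_R$ lies in $\ZZ\Psi_{W_R}$. So $\eta_R$ is a generalized character by (L3).

Let $\chi\in\cI$. For $u\notin Q$ we have $d^u\eta_Q=d^u\eta_{Q\gen u}$, which has algebraic integer coefficients. Write \eqref{eq:sections} as a sum over representatives of the $H$-orbits on $D$. Then (B2) shows that $|D|\gen{\eta_Q,\chi}$ is an algebraic integer.

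For $u\in D\setminus Q$ and $Q\gen u\le T\le D$, put
\[g(T,u)=|W_T|\,\bigl\langle\Gamma_T\bigl(\Res_{W_T}(d^u\xi)\bigr),\ \chi(u\,\cdot)\bigr\rangle',\]
where the inner product is taken in $\C_G(T)$. Since $d^u\xi=0$ for $u\in Q$, equation \eqref{eq:sections} gives, for all $Q\le R\le D$,
\[|W_R|\,\gen{\eta_R,\Res_{\C_G(R)}\chi}=\sum_{u\notin Q}g(R\gen u,u).\]
Let $\mu$ be the M\"obius function of the subgroup lattice of $D$. For $u\notin Q$ and fixed $T$, the sum of $\mu(Q,R)$ over all $R\ge Q$ with $R\gen u=T$ is zero, by Weisner's theorem \cite[Cor.~3.9.3]{St12}. Hence
\[\sum_{R\ge Q}\mu(Q,R)\,|W_R|\,\gen{\eta_R,\Res_{\C_G(R)}\chi}=0.\]
The terms with $R>Q$ are integers, so $|H|\gen{\eta_Q,\chi}\in\ZZ$. As $|H|$ and $|D|$ are coprime, $\gen{\eta_Q,\chi}\in\ZZ$.
\end{proof}

\subsection{Exceptional characters}

\begin{prop}\label{prop:exceptional}
There are pairwise orthogonal $\chi_\psi\in\pm\cI$, for $\psi\in\Psi$, with the following property. If $Y$ is the set of characters in $\cI$ orthogonal to all $\chi_\psi$, then
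\[t_\psi:=\chi_\psi-I^0(v_\psi)\in\ZZ Y\qquad\text{for all }\psi\in\Psi.\]
In case {\rm(b)} of Condition~\ref{cond}, the map $\psi\mapsto\chi_\psi$ is $M$-equivariant.
\end{prop}

\begin{proof}
\emph{Case} (a). Let $\Omega$ be the set of $H$-orbits on $\Irr(D/Q)$, with trivial orbit $O_0$, and put $n=|\Omega|\ge2$. For $\la\in O\in\Omega$, write $H_O=H_\la$ and $\rho_O=\Ind_D^{DH}(\la)$. The $\rho_O$ are pairwise orthogonal, of norm $|H_O|$. By Lemma~\ref{lem:abelian} and \eqref{eq:ind}, for $O\ne O_0$ and $\la\in O$,
\begin{equation}\label{eq:rho}
\rho_O-\rho_{O_0}=\sum_{y\in X_{H_O}}v_{\psi^H_{\la,y}}.
\end{equation}
By Lemma~\ref{lem:equiv} we have $l(b_Q)=|H|$. So \eqref{eq:count} reads
\begin{equation}\label{eq:count2}
|\cI|=\sum_{O\in\Omega}|H_O|.
\end{equation}

For $\chi\in\cI$ define $f_\chi\colon\Omega\to\ZZ$ by $f_\chi(O)=\gen{I^0(\rho_O-\rho_{O_0}),\chi}$. We claim that $f_\chi$ is not constant. Choose $u$ as in Lemma~\ref{lem:stab}(iii), and let $\xi\in\CF(DH)$ be induced from the characteristic function of $uQ\subseteq D$. Then $\xi$ is a linear combination of the $\rho_O-\rho_{O_0}$. The non-zero terms of \eqref{eq:sections} for $\gen{I^0(\xi),\chi}$ come from the $H$-conjugates of $uQ$, and they are all equal. So $\gen{I^0(\xi),\chi}$ is a positive multiple of $\gen{\Gamma_{Q\gen u}(1),d^u\chi}'$. This is non-zero, since $\BCF(b_{Q\gen u})$ is one-dimensional and $d^u\chi\neq0$ by (B2). The claim follows.

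Choose any cyclic ordering $O_1,\dots,O_n,O_{n+1}=O_1$ of $\Omega$. Since $I^0$ is an isometry, \eqref{eq:count2} gives
\[\sum_{\chi\in\cI}\ \sum_{i=1}^n\bigl(f_\chi(O_i)-f_\chi(O_{i+1})\bigr)^2=\sum_{i=1}^n\bigl(|H_{O_i}|+|H_{O_{i+1}}|\bigr)=2|\cI|.\]
Each inner sum is at least $2$, because $f_\chi$ is integral and non-constant. So each inner sum equals $2$, for every ordering. Thus $f_\chi$ takes exactly two values, and they differ by $1$. One of them is taken only once, since otherwise some ordering would give at least four jumps.

Suppose that $n=2$. The abelian group $H$ acts faithfully on $D/Q$ and transitively on its non-trivial characters, so the non-trivial orbit is regular. Hence $\Psi=\{\psi\}$, and $I^0(v_\psi)$ is a signed sum of all the characters in $\cI$. Any one summand can be taken as $\chi_\psi$.

Suppose that $n\ge3$. For each $\chi$ there are a unique sign $\epsilon_\chi$ and a unique orbit $O(\chi)$ such that $\epsilon_\chi f_\chi$ is the characteristic function of $\{O(\chi)\}$ plus a constant. Put $Y_O=\{\epsilon_\chi\chi\mid O(\chi)=O\}$, and let $\sigma_O$ be the sum of the elements of $Y_O$. Then
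\[I^0(\rho_O-\rho_{O'})=\sigma_O-\sigma_{O'}\qquad\text{for all }O,O'\in\Omega.\]
Let $\psi=\psi^H_{\la,y}$ with $\la\in O\neq O_0$. Since $H$ is abelian and $y(1)=1$,
\[\gen{v_\psi,v_\psi}=1+|H:H_O|=\gen{v_\psi,\rho_O-\rho_{O_0}}.\]
The coefficients of $I^0(v_\psi)$ are integers, and those of $\sigma_O-\sigma_{O_0}$ lie in $\{0,\pm1\}$. So the last equality forces
\[I^0(v_\psi)=\sum_{\chi\in A_\psi}\chi-\sum_{\chi\in T_\psi}\chi\qquad\text{with }A_\psi\subseteq Y_O,\ T_\psi\subseteq Y_{O_0}.\]
For a third orbit $O'$ we get $|A_\psi|=\gen{v_\psi,\rho_O-\rho_{O'}}=1$. Let $\chi_\psi$ be the element of $A_\psi$. By \eqref{eq:rho}, as $y$ runs over $X_{H_O}$, these elements run through $Y_O$ without repetition. Thus $Y$ coincides with $Y_{O_0}$ up to signs, and $t_\psi\in\ZZ Y$.

\emph{Case} (b). Partition $\Psi$ into classes according to the value of $\psi^0$. The class of $\psi^H_{\la,y}$ contains $\psi^H_{\la^j,y}$ for $1\le j<\ell$. So every class has at least $(\ell-1)/|E|\ge|E|+3\ge5$ elements. If $\psi,\psi'$ lie in the same class, then $\psi-\psi'=v_\psi-v_{\psi'}$. By Proposition~\ref{prop:integral} and Lemma~\ref{lem:roots}, there are unique $\chi_\psi\in\pm\cI$, pairwise orthogonal within each class, such that
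\[I^0(\psi-\psi')=\chi_\psi-\chi_{\psi'}\qquad\text{for }\psi,\psi'\text{ in the same class}.\]
Uniqueness gives the $M$-equivariance. The vector $\chi_\psi-\chi_{\psi'}$ is orthogonal to the differences coming from any other class $\cC$. So it has the same inner product with all $\chi_\phi$, $\phi\in\cC$. Since it has only two constituents, this inner product is zero. Hence all the $\chi_\psi$ are pairwise orthogonal.

Now let $\psi\in\Psi$, and let $\cC$ be any class. For $\phi,\phi'\in\cC$ we have $\gen{v_\psi,\phi-\phi'}=\gen{\psi,\phi-\phi'}$. So $\gen{t_\psi,\chi_\phi}$ is an integer $c$ independent of $\phi\in\cC$. Then $I^0(v_\psi)$ has coefficient $-c$ at no fewer than $|E|+2$ of the $\chi_\phi$. But $\|v_\psi\|^2=1+\|\psi^0\|^2\le1+|E|$. So $c=0$, and $t_\psi\in\ZZ Y$.
\end{proof}

\subsection{The extension}\label{subsec:extension}

Let $U\subseteq\CF(H)$ be the span of the functions $\psi^0$, $\psi\in\Psi$. Comparing $\gen{v_\psi,v_\phi}$ with $\gen{\chi_\psi-t_\psi,\chi_\phi-t_\phi}$, we find $\gen{t_\psi,t_\phi}=\gen{\psi^0,\phi^0}$. So $\psi^0\mapsto t_\psi$ defines an isometry from $U$ into $\CC Y$. By \eqref{eq:count} and Lemma~\ref{lem:equiv}, $|Y|=l(b_Q)=\dim\CF(H)$. Therefore this map extends to a bijective isometry
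\begin{equation}\label{eq:kappa}
\kappa\colon\CF(H)\to\CC Y,\qquad\kappa(\psi^0)=t_\psi.
\end{equation}

In case (b) we choose $\kappa$ to be $M$-equivariant. This is possible for the following reason. The set $Y$ is $M$-stable, and the map on $U$ is equivariant. Since $d^1\chi_\psi=d^1t_\psi$, the equivariant map $d^1\colon\CC Y\to\BCF(b_Q)$ is surjective, hence bijective. So $\CC Y\cong\CF(H)$ as $M$-modules, by Lemma~\ref{lem:equiv}. The orthogonal complements of $U$ and of its image are then isomorphic unitary representations of $M$.

In case (a) no equivariance is required, since $M$ acts trivially on $\CF(H)$ and hence, by Lemma~\ref{lem:equiv}, on $\BCF(b_Q)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The map $\Gamma_Q$.} Let $\bar I\colon\CF^Q\to\CC\cI$ be the bijective isometry which equals $\kappa$ on $\CF(H)$ and sends each $\psi\in\Psi$ to $\chi_\psi$. By \eqref{eq:kappa}, it extends $I^0$. So it maps the orthogonal complement of $\CF^0$ onto that of $I^0(\CF^0)$. These complements consist of the functions with $d^u=0$ for all $u\notin Q$. The map $d^1$ identifies them with $\CF(H)$ and $\BCF(b_Q)$ respectively, and on both sides the inner product becomes $|Q|\gen{\cdot,\cdot}'$. Hence there is a bijective isometry
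\[\Gamma_Q\colon\CF(H)\to\BCF(b_Q)\qquad\text{with}\qquad d^1\bar I(\xi)=\Gamma_Q(d^1\xi)\quad(\xi\in\CF^Q).\]
In both cases of Condition~\ref{cond} it is $M$-equivariant. So we can define $\Gamma_{Q^w}$ by conjugation, and (L1) and (L2) hold. By construction, the resulting map $I_Q$ agrees with $\bar I$ on $\CF^Q$.

\emph{The basis $X_H$.} We need $\kappa(X_H)\subseteq\pm Y$.

Suppose first that $\C_D(H)>Q$. Then $X_H$ is already defined, and $H$ fixes some $1\ne\la\in\Irr(D/Q)$. For $x\in X_H$ and $\psi=\psi^H_{\la,x}$ we have $\psi^0=x$. So $\kappa(x)=t_\psi$ is an element of $\ZZ Y$ of norm $1$, as required.

Now suppose that $\C_D(H)=Q$, so that $M=\N_W(H)$. Let $x\in\kappa^{-1}(Y)$. For $\psi=\psi^H_{\la,y}\in\Psi$,
\[\gen{\Res_{H_\la}x,y}=\gen{x,\psi^0}=\gen{\kappa(x),t_\psi}\in\ZZ.\]
Every $J\in\cS$ with $J<H$ satisfies $\C_D(J)>Q$. By Lemma~\ref{lem:stab}(ii), it lies in $H_\la$ for some $1\ne\la\in\Irr(D/Q)$. Hence $\Res_Jx\in\ZZ X_J$. In particular $x(1)\in\ZZ$, because $Z<H$. For $u$ as in Lemma~\ref{lem:stab}(iii), fact (B2) gives
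\[0\neq d^u\kappa(x)=x(1)\,\Gamma_{Q\gen u}(\zeta).\]
So $x(1)\ne0$. Let $X_H$ be obtained from $\kappa^{-1}(Y)$ by changing signs so that all values at $1$ are positive. This basis is $M$-stable, and we define $X_{H^w}$ by conjugation. Then (X1)--(X3) hold.

\emph{Property} (L3). We have shown that $I_Q(\psi^H_{\la,y})\in\pm\Irr(b_Q)$ when $\la$ is trivial on $Q$. For arbitrary $\la$, let $\nu\in\Irr(D)$ agree with $\la$ on $\C_D(H)$ and be trivial on $[D,H]$. Then $\nu$ is $H$-invariant, and $\la\nu^{-1}$ is trivial on $Q$. Moreover, $d^u\psi^H_{\la,y}=\nu(u)\,d^u\psi^H_{\la\nu^{-1},y}$ for all $u$. So
\[I_Q(\psi^H_{\la,y})=\nu*I_Q(\psi^H_{\la\nu^{-1},y}).\]
This is a generalized character by (B3), and it has norm $1$. Thus (L3) holds for $Q$, and by conjugation for all $Q^w$. The induction step is complete.
\end{proof}

\begin{proof}[Proof of Corollary~D]
Write $\chi\in\Irr(B)$ as $\pm I_1(\psi^W_{\la,y})$. Let $O(\chi)$ be the orbit of $\la$, and put $a_\chi=\pm y(1)$ with the same sign. If $\C_E(u)=1$, then by \eqref{eq:basic} the function $\Gamma_{\gen u}(\zeta)$ is a sign $\epsilon_u$ times the unique irreducible Brauer character of $b_{\gen u}$. The formula now follows from \eqref{eq:dec} and \eqref{eq:compatible}. The remaining assertions follow from \eqref{eq:ind} and Lemma~\ref{lem:abelian}.
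\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigid inertial quotients}\label{sec:rigid}

\subsection{A criterion for isotypies}

For $H\in\cS$, put $\cS_{<H}=\{J\in\cS\mid J<H\}$.

\begin{defn}
We call $H\in\cS$ \emph{rigid} if the following holds. Let $X$ be an $\N_W(H)$-stable orthonormal basis of $\CF(H)$ whose elements are positive at $1$ and restrict to generalized characters on all $J\in\cS_{<H}$. Then there is an $\N_W(H)$-equivariant isometry $\sigma$ of $\CF(H)$ such that $\sigma(\Irr(H\mid\zeta))\subseteq\pm X$ and $\Res^H_J\circ\,\sigma=\Res^H_J$ for all $J\in\cS_{<H}$.
\end{defn}

Rigidity depends only on $(W,\zeta,\cS)$, not on $G$. The group $Z$ is trivially rigid.

\begin{thm}\label{thm:criterion}
Assume Condition~\ref{cond}. If all members of $\cS$ are rigid, then $B$ is isotypic to its Brauer correspondent.
\end{thm}

\begin{proof}
We first show that the construction of Section~\ref{sec:proof} can be carried out with the standard character system. Suppose that the system over $\cX$ is standard. A new basis is introduced only when $Q=\C_D(H)$. In that case, let $\sigma$ be given by rigidity for the basis $X_H$ constructed above. Taking adjoints in $\Res^H_J\circ\,\sigma=\Res^H_J$ shows that $\sigma$ fixes every function induced from a member of $\cS_{<H}$. So $\kappa\circ\sigma$ still satisfies \eqref{eq:kappa}, and it is equivariant if $\kappa$ is. Replacing $\kappa$ by $\kappa\circ\sigma$ gives $X_H=\Irr(H\mid\zeta)$.

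We thus obtain bijective isometries $I_Q\colon\ZZ\Irr(DW_Q\mid\zeta)\to\ZZ\Irr(b_Q)$ for all $Q\le D$. By \eqref{eq:compatible} they commute with the generalized decomposition maps, and $\Gamma_Q$ is the map induced by $I_Q$ on Brauer characters.

Let $\cO$ be the valuation ring of a sufficiently large $\ell$-modular system. A class function in one of these blocks takes values in $\cO$ if and only if all its images under the maps $d^u$ are $\cO$-combinations of Brauer characters. By \eqref{eq:compatible} and \eqref{eq:basic}, the isometry $I_Q$ and its inverse preserve this property. They also preserve the property of vanishing on $\ell$-singular elements. So $I_Q$ is perfect, by \cite[\S4]{Br90}. Hence $B$ is isotypic to the block of $DW$ above $\zeta$.

The Brauer correspondent of $B$ has the same $D$, $N$ and $\theta$. So it is isotypic to the same block of $DW$, and the theorem follows by composition.
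\end{proof}

\subsection{Abelian groups and Weyl groups of type $\mathsf A$}

\begin{lem}\label{lem:rigid-ab}
Let $W=E$ be abelian and let $1\ne H\in\cS$. Assume the following.
\begin{enumerate}[\rm(R1)]
\item Every family of characters $y_J\in\Irr(J)$, $J\in\cS_{<H}$, which is compatible with restriction is obtained by restricting a character in $\Irr(H)$.
\item There are $J_1,J_2\in\cS_{<H}$ such that $J_1J_2$ contains all members of $\cS_{<H}$.
\end{enumerate}
Then $H$ is rigid.
\end{lem}

\begin{proof}
Let $X$ be a basis as in the definition. By the proof of Lemma~\ref{lem:abelian}, the restrictions of any $x\in X$ form a compatible family of irreducible characters. By (R1) and (R2), such a family is determined by $y_{J_1}$ and $y_{J_2}$. The number of $x\in X$ with given restrictions $y_{J_1}$ and $y_{J_2}$ is
\[\gen{\Ind_{J_1}^H(y_{J_1}),\Ind_{J_2}^H(y_{J_2})},\]
and the same is true with $\Irr(H)$ in place of $X$. So there is a bijection $\Irr(H)\to X$ which preserves all restrictions. Its linear extension is equivariant, since $W$ acts trivially on $\CF(H)$.
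\end{proof}

\begin{lem}\label{lem:rigid-A}
Let $W=E$ be a Weyl group with all components of type $\mathsf A$, and let $\cS$ be the set of its parabolic subgroups. Then every $H\in\cS$ is rigid.
\end{lem}

\begin{proof}
We may assume that $H$ is a non-trivial product of symmetric groups. Let $c\in H$ be a Coxeter element. The permutation characters on the parabolic subgroups of $H$, taken up to conjugacy, form a basis of $\ZZ\Irr(H)$, and only the trivial character among them is non-zero at $c$. So the characters induced from members of $\cS_{<H}$ span the lattice $\Lambda$ of all generalized characters vanishing at $c$. Let $X$ be a basis as in the definition. By Frobenius reciprocity, $\Lambda\subseteq\ZZ X$.

The irreducible characters of $H$ take the values $0,\pm1$ at $c$. Those which vanish at $c$ are elements of $\ZZ X$ of norm $1$ and positive degree, so they belong to $X$. Let $\chi_1,\dots,\chi_m$ be the others, with signs chosen so that $\chi_i(c)=1$. Then $m\ge2$, and the differences $\chi_i-\chi_j$ lie in the lattice spanned by the remaining $m$ elements of $X$.

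Each of these $m$ elements occurs in some difference. Indeed, it is not orthogonal to the regular character, which lies in $\Lambda$. By Lemma~\ref{lem:roots}, $\chi_i-\chi_j=x_i-x_j$ for pairwise orthogonal $x_i\in\pm X$.

Let $\sigma$ send $\chi_i$ to $x_i$ and fix the irreducible characters vanishing at $c$. This isometry fixes $\Lambda$ pointwise, so it preserves restrictions to the members of $\cS_{<H}$. It acts by a scalar on the line $\Lambda^\perp$, so it commutes with $\N_W(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Condition~\ref{cond} holds in all four cases, with $W=E$. By Theorem~\ref{thm:criterion}, it suffices to show that every $1\ne H\in\cS$ is rigid. In case (iv) this is Lemma~\ref{lem:rigid-A}. In the other cases we verify (R1) and (R2).

(i) For each prime $r$ dividing $|H|$, choose $J(r)\in\cS_{<H}$ with Sylow $r$-subgroup as large as possible. For any $J\in\cS_{<H}$, the Sylow $r$-subgroup of $J$ lies in $J\cap J(r)\in\cS_{<H}$. So the $r$-part of a compatible family is determined by that of $y_{J(r)}$, and it extends to $H$. This gives (R1). Since there are at most two primes, the groups $J(r)$ give (R2).

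(ii) Write $[D,E]=D_1\times D_2$, allowing trivial factors. Then
\[\cS\subseteq\{E,\ \C_E(D_1),\ \C_E(D_2),\ 1\},\qquad\C_E(D_1)\cap\C_E(D_2)=1.\]
Thus $\cS_{<H}$ has at most two non-trivial members, and if there are two, they intersect trivially. So (R1) and (R2) hold. If $[D,E]$ has rank at most $2$, it is a product of at most two indecomposable $E$-invariant subgroups, and the abelian group $E$ acts homogeneously on each.

(iii) We may assume that all $E_i$ are non-trivial. The members of $\cS$ are the products of some of the $E_i$. If $H$ has one factor, then $\cS_{<H}=\{1\}$. Otherwise a compatible family amounts to a character of each factor of $H$, and any two distinct maximal members of $\cS_{<H}$ generate $H$. So (R1) and (R2) hold.
\end{proof}

Finally, we show that cyclic groups need not be rigid.

\begin{example}\label{ex:30}
Let $E$ be cyclic of order $30$, with subgroups $J_2,J_3,J_5$ of the indicated orders. Let $D=D_2\times D_3\times D_5$, where $E$ acts homogeneously on $D_r$ with kernel $J_r$. Then $\cS_{<E}=\{1,J_2,J_3,J_5\}$.

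For each $r$, let $\alpha_r$ be a function on $\Irr(J_r)$ which takes each of the values $1$ and $-1$ once and is zero elsewhere. Form a multiset $Y$ of $30$ triples in $\Irr(J_2)\times\Irr(J_3)\times\Irr(J_5)$, in which $(y_2,y_3,y_5)$ has multiplicity $1+\alpha_2(y_2)\alpha_3(y_3)\alpha_5(y_5)$. Each projection of $Y$ to two coordinates has the same multiplicities as the corresponding projection of $\Irr(E)$.

Regard $Y$ as an orthonormal basis of a space $\CC Y$. Sending $\Ind_{J_r}^E(y_r)$ to the sum of the triples with coordinate $y_r$ preserves inner products. So this map extends to a bijective isometry $\kappa\colon\CF(E)\to\CC Y$, and $X_E=\kappa^{-1}(Y)$ completes the bases $\Irr(J)$, $J\in\cS_{<E}$, to a character system. Two members of $X_E$ have the same restrictions to all three groups $J_r$, which never happens for $\Irr(E)$. Hence $E$ is not rigid. We do not know whether this system arises from a block.
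\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Al87}
{\sc J.\,L.~Alperin}, Weights for finite groups. In: \emph{The Arcata Conference on Representations of Finite Groups}. Proc. Sympos. Pure Math., vol.~{\bf 47}, Part~I, Amer. Math. Soc., Providence, 1987, pp.~369--379.

\bibitem{AB79}
{\sc J.\,L.~Alperin, M.~Brou\'e}, Local methods in block theory. \emph{Ann. of Math. (2) \bf 110} (1979), 143--157.

\bibitem{Br68}
{\sc R.~Brauer}, On blocks and sections in finite groups, II. \emph{Amer. J. Math. \bf 90} (1968), 895--925.

\bibitem{Br90}
{\sc M.~Brou\'e}, Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees. \emph{Ast\'erisque \bf 181--182} (1990), 61--92.

\bibitem{BMM93}
{\sc M.~Brou\'e, G.~Malle, J.~Michel}, Generic blocks of finite reductive groups. \emph{Ast\'erisque \bf 212} (1993), 7--92.

\bibitem{BP80}
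{\sc M.~Brou\'e, L.~Puig}, Characters and local structure in $G$-algebras. \emph{J. Algebra \bf 63} (1980), 306--317.

\bibitem{Da66}
{\sc E.\,C.~Dade}, Blocks with cyclic defect groups. \emph{Ann. of Math. (2) \bf 84} (1966), 20--48.

\bibitem{Fe26}
{\sc Z.~Feng} et al., On the number of $\ell$-regular conjugacy classes. arXiv:2609.32438.

\bibitem{Is06}
{\sc I.\,M.~Isaacs}, \emph{Character Theory of Finite Groups}. AMS Chelsea Publishing, Providence, RI, 2006.

\bibitem{KL02}
{\sc R.~Kessar, M.~Linckelmann}, On blocks with Frobenius inertial quotient. \emph{J. Algebra \bf 249} (2002), 127--146.

\bibitem{KW02}
{\sc B.~K\"ulshammer, T.~Wada}, Some inequalities between invariants of blocks. \emph{Arch. Math. \bf 79} (2002), 81--86.

\bibitem{MNT23}
{\sc G.~Malle, G.~Navarro, P.\,H.~Tiep}, On Alperin's lower bound for the number of Brauer characters. \emph{Transform. Groups \bf 28} (2023), 1205--1220.

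\bibitem{Na98}
{\sc G.~Navarro}, \emph{Characters and Blocks of Finite Groups}. London Math. Soc. Lecture Note Ser., vol.~{\bf 250}, Cambridge University Press, Cambridge, 1998.

\bibitem{OAI26}
{\sc OpenAI}, The blockwise Alperin weight conjecture. Preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{PU93}
{\sc L.~Puig, Y.~Usami}, Perfect isometries for blocks with abelian defect groups and Klein four inertial quotients. \emph{J. Algebra \bf 160} (1993), 192--225.

\bibitem{PU95}
{\sc L.~Puig, Y.~Usami}, Perfect isometries for blocks with abelian defect groups and cyclic inertial quotients of order~4. \emph{J. Algebra \bf 172} (1995), 205--213.

\bibitem{Ro94}
{\sc R.~Rouquier}, Isom\'etries parfaites dans les blocs \`a d\'efaut ab\'elien des groupes sym\'etriques et sporadiques. \emph{J. Algebra \bf 168} (1994), 648--694.

\bibitem{Sa14}
{\sc B.~Sambale}, \emph{Blocks of Finite Groups and Their Invariants}. Lecture Notes in Math., vol.~{\bf 2127}, Springer, Cham, 2014.

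\bibitem{St12}
{\sc R.\,P.~Stanley}, \emph{Enumerative Combinatorics, Volume~1}. Second edition, Cambridge University Press, Cambridge, 2012.

\bibitem{Us88}
{\sc Y.~Usami}, On $p$-blocks with abelian defect groups and inertial index 2 or 3,~I. \emph{J. Algebra \bf 119} (1988), 123--146.

\bibitem{Us95}
{\sc Y.~Usami}, Perfect isometries for blocks with abelian defect groups and dihedral inertial quotients of order~6. \emph{J. Algebra \bf 172} (1995), 113--125.

\bibitem{Wa05}
{\sc A.~Watanabe}, On perfect isometries for blocks with abelian defect groups and cyclic hyperfocal subgroups. \emph{Kumamoto J. Math. \bf 18} (2005), 85--92.

\end{thebibliography}

\end{document}
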